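\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}

\begin{document}

\title[Summing and nuclear embeddings via tent spaces]{Summing and nuclear embeddings of Hardy and Bergman spaces via tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH^p$ be the Hardy space $H^p$ of the unit disc, or the Bergman space $A^p_\om$ of a radial weight with doubling tail integrals. The measures $\mu$ for which the inclusion of $\HH^p$ in $L^q(\mu)$ is $r$-summing, and those for which it is nuclear, are described by geometric conditions for all $1\le p,q,r<\infty$. In particular, the absolutely summing composition operators on $H^1$ and the nuclear composition operators on $H^p$ are determined. The proofs rest on the factorization of tent spaces.
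\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the finite positive Borel measures $\mu$ on the unit disc $\D$ for which
\begin{equation}\label{eq:main}
\Big(\sum_i\|f_i\|_{L^q(\mu)}^r\Big)^{\frac1r}\le C\sup_{\Lambda\in(\HH^p)^\star,\ \|\Lambda\|\le1}\Big(\sum_i|\Lambda(f_i)|^r\Big)^{\frac1r}
\end{equation}
holds for every finite family $\{f_i\}\subset\HH^p$. Here $1\le p,q,r<\infty$, and $\HH^p$ stands for either the Hardy space $H^p$ or a Bergman space $A^p_\om$ with $\om\in\DD$. The latter condition means that $\om$ is radial and that $\widehat\om(\rho)=\int_\rho^1\om$ satisfies $0<\widehat\om(\rho)\le C\widehat\om(\frac{1+\rho}2)<\infty$ on $[0,1)$. Inequality \eqref{eq:main} says that the inclusion $J_\mu:\HH^p\to L^q(\mu)$ is $r$-summing, and the least constant in it is denoted by $\pi_r(J_\mu)$.

The question goes back to Shapiro and Taylor~\cite{ST}, who described the $p$-summing composition operators on $H^p$ for $p\ge2$. Domenig~\cite{Dom} treated composition operators on the standard Bergman spaces. Lef\`evre and Rodr\'iguez-Piazza~\cite{LRP} solved the problem for $H^p$ when $q=p>1$ and $r$ is arbitrary, and He, Jreis, Lef\`evre and Lou~\cite{HJLL} obtained the counterpart for classical Bergman spaces. The characterization in \cite{LRP} leaves out $H^1$. To our knowledge this case has remained open, as have the problem for a general pair $(p,q)$ on Hardy spaces and the problem for weights in $\DD$. We settle all three by one argument.

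Let $\QQ$ be the family of dyadic arcs of the unit circle $\T$, with $|\T|=1$. The Carleson square over $Q\in\QQ$ and its top half are
$$
S(Q)=\{\rho\zeta:\zeta\in Q,\ 0<1-\rho\le|Q|\},\qquad R(Q)=\{z\in S(Q):1-|z|>|Q|/2\}.
$$
For $A^p_\om$ put $dm=\om\,dA$ and $T_Q=S(Q)$. For $H^p$ let $m$ be normalized arc length and $T_Q=Q$. In both cases write $w_Q=m(T_Q)$. For a sequence $c=(c_Q)_{Q\in\QQ}$ and $0<\kappa,s<\infty$, define
$$
\|c\|_{\kappa,s}=\bigg(\int\Big(\sum_Q\frac{|c_Q|^s}{w_Q^{s/\kappa}}\,\chi_{T_Q}\Big)^{\frac\kappa s}dm\bigg)^{\frac1\kappa},\qquad
\|c\|_{\infty,s}=\sup_{P\in\QQ}\Big(\frac1{w_P}\sum_{Q\subset P}|c_Q|^sw_Q\Big)^{\frac1s},
$$
with the usual modification if $s=\infty$. Then $\|c\|_{s,s}$ is the $\ell^s$-norm $\|c\|_s$. The measure enters only through the sequence
$$
c_\mu=\Big(\frac{\mu(R(Q))^{1/q}}{w_Q^{1/p}}\Big)_{Q\in\QQ}.
$$
Our first result describes the summing embeddings.

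\begin{theorem}\label{Thm:summing}
Let $1\le p,q,r<\infty$, $p'=p/(p-1)$, and let $\mu$ be a finite positive Borel measure on $\D$.
\begin{itemize}
\item[\rm(a)] If $1\le p\le2$, then $\pi_r(J_\mu)\asymp\|c_\mu\|_{\kappa,s}$, where
\begin{enumerate}
\item[\rm(i)] $\frac1\kappa=\frac1{p'}+\frac1q-\frac12$ and $s=q$, if $q\le2$;
\item[\rm(ii)] $\kappa=p'$ and $s=\min\{q,\max\{r,2\}\}$, if $q>2$ and $r\le p'$;
\item[\rm(iii)] $\kappa=s=r$, if $p'<r\le q$;
\item[\rm(iv)] $\frac1\kappa=\frac\gamma{p'}+\frac{1-\gamma}r$ and $s=q$, if $q>2$ and $r>\max\{p',q\}$. Here $\gamma\in(0,1)$ is defined by $\frac1q=\frac\gamma2+\frac{1-\gamma}r$.
\end{enumerate}
\item[\rm(b)] If $p>2$, then $\pi_r(J_\mu)\asymp\|c_\mu\|_{\kappa,s}$, where
\begin{enumerate}
\item[\rm(i)] $\kappa=s=q$, if $q<p'$ or $q\le r$;
\item[\rm(ii)] $\kappa=s=r$, if $p'<r<q$;
\item[\rm(iii)] $\kappa=p'$ and $s=\min\{q,2\}$, if $r\le p'<q$.
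\end{enumerate}
\item[\rm(c)] In the remaining case $r<q=p'<2$, we have $\pi_r(J_\mu)\asymp\mathcal E(c_\mu)$, where
$$
\mathcal E(c)^q=\sum_Q\frac{c_Q^q}{w_Q}\int_{T_Q}\Big(1+\log^+\frac{\|c\|_q^q}{w_QB_c}\Big)dm,\qquad B_c=\sum_P\frac{c_P^q}{w_P}\,\chi_{T_P},
$$
and $\mathcal E(c)=\infty$ if $c\notin\ell^q$.
\end{itemize}
The constants depend only on $p,q,r$ and $\om$.
\end{theorem}

In particular, whatever $r$ is, $J_\mu:H^1\to L^1(\mu)$ is $r$-summing if and only if
\begin{equation}\label{eq:H1}
\int_\T\Big(\sum_{Q\ni\zeta}\frac{\mu(R(Q))}{|Q|^{3/2}}\Big)^2\,|d\zeta|<\infty.
\end{equation}
For $H^p$ with $q=p>1$, the theorem gives back the result of \cite{LRP}.

The method comes from Pel\'aez and R\"atty\"a~\cite{PR}, who characterized the boundedness of $J_\mu$ on $A^p_\om$. They placed the vertices of the cones inside the disc and measured the tents by $\om$. This makes the tent space techniques of \cite{CMS,CV,Lu91} available on Hardy and Bergman spaces at once. Operator ideals are not considered in \cite{PR}, but the factorization of tent spaces used there is what turns Pietsch's domination theorem into a geometric condition. On $H^1$, for example, $J_\mu$ turns out to be summing when $c_\mu$ is the product of a sequence with finite $\|\cdot\|_{\infty,2}$ and a square summable sequence, and the factorization theorem identifies such products with \eqref{eq:H1}. Neither reflexivity nor the Riesz projection is needed, so $p=1$ presents no extra difficulty.

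As in \cite{Dom,HJLL,LRP}, we reduce the problem to diagonal operators, but ours act on a tent space. For diagonal operators on $\ell^p$ the outer exponent $\kappa$ is classical: see Garling~\cite{Gar}, and Carl, Maurey and Puhl~\cite{CMP} for the exponent in (a)(iv). Part (c) is a tent space form of the logarithmic condition of L.~Schwartz. Its proof follows the duality argument of Schwartz and Kwapie\'n~\cite{Kw}, and $\mathcal E$ is akin to the functional in \cite{CRW}.

The same reduction works for the nuclear norm $\nu$.

\begin{theorem}\label{Thm:nuclear}
Let $1\le p,q<\infty$, and let $\mu$ be a finite positive Borel measure on $\D$. Then $\nu(J_\mu)\asymp\|c_\mu\|_{\kappa,s}$, where
\begin{enumerate}
\item[\rm(i)] $\kappa=s=1$, if $q<p$;
\item[\rm(ii)] $\frac1\kappa=\frac1{p'}+\frac1q$ and $\frac1s=\min\{1,\frac12+\frac1q\}$, if $q\ge p$.
\end{enumerate}
\end{theorem}

For an analytic self-map $\varphi$ of $\D$, let $C_\varphi f=f\circ\varphi$, and let $\mu_\varphi$ be the image of normalized arc length under the boundary function of $\varphi$.

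\begin{corollary}\label{Cor:composition}
Let $1\le p,q,r<\infty$.
\begin{itemize}
\item[\rm(a)] $C_\varphi:H^p\to H^q$ is $r$-summing if and only if $|\varphi|<1$ a.e.\ on $\T$ and the quantity in Theorem~\ref{Thm:summing} is finite for $\mu_\varphi$. For $p=q=1$ the latter condition is \eqref{eq:H1}.
\item[\rm(b)] $C_\varphi$ is nuclear on $H^p$ if and only if $|\varphi|<1$ a.e.\ on $\T$ and
$$
\int_\T\bigg(\sum_{Q\ni\zeta}\Big(\frac{\mu_\varphi(R(Q))^{1/p}}{|Q|^{1+1/p}}\Big)^s\bigg)^{\frac1s}|d\zeta|<\infty,\qquad s=\max\Big\{1,\frac{2p}{p+2}\Big\}.
$$
\end{itemize}
\end{corollary}

For $p=2$, part (b) is Luecking's trace class criterion~\cite{Lu87}. We know of no earlier description for other $p>1$.

\section{Preliminary results}

Products and powers of sequences are taken termwise. The nuclear norm $\nu(U)$ is the infimum of $\sum_i\|\Lambda_i\|\|y_i\|$ over the representations $U=\sum_i\Lambda_i\otimes y_i$. We use the following facts from \cite{DJT}. Both $\pi_r$ and $\nu$ are complete ideal norms, and $\|U\|\le\pi_r(U)\le\pi_t(U)\le\nu(U)$ for $1\le t\le r$. Summing operators take weakly null sequences to norm null sequences. By Pietsch's theorem, for each $r$-summing $U$ there is a random functional $\Lambda$ of norm at most one such that $\|Ux\|^r\le\pi_r(U)^r\,\E|\Lambda(x)|^r$ for all $x$.

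Besides Khinchine's inequality, we need two inequalities for independent random variables $Y_i\ge0$. Rosenthal's inequality~\cite{Ros} reads
\begin{equation}\label{eq:Rosenthal}
\E\Big(\sum_iY_i\Big)^u\lesssim\Big(\sum_i\E Y_i\Big)^u+\sum_i\E Y_i^u,\qquad 1\le u<\infty.
\end{equation}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} shows that if $\Phi$ is $1$-Lipschitz in each variable, then the variance of $\Phi(Y_1,\dots,Y_n)$ is at most $\sum_i\E Y_i^2$.

Throughout, $\theta=(\theta_i)$ denotes independent random variables with $\Prob(\theta_i>t)=t^{-q}$ for $t\ge1$. If $0\le x\le L$ and $0<u<q<v$, direct integration gives
\begin{equation}\label{eq:moments}
\begin{gathered}
\E\big[(x\theta_i)^v;\,x\theta_i\le L\big]\lesssim x^qL^{v-q},\qquad
\E\big[(x\theta_i)^u;\,x\theta_i>L\big]\lesssim x^qL^{u-q},\\
\E\big[(x\theta_i)^q;\,L<x\theta_i\le L'\big]=qx^q\log^+(L'/L).
\end{gathered}
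\end{equation}
The next lemma is well known.

\begin{lemma}\label{Lemma:Pareto}
Let $0<u<q<v<\infty$. Then $\E\|x\theta\|_v^u\asymp\E\|x\theta\|_\infty^u\asymp\|x\|_q^u$ for all sequences $x\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\|x\|_q=1$. Then $\Prob(\|x\theta\|_\infty>1)=1-\prod_i(1-x_i^q)\ge1-e^{-1}$. For the upper bound, estimate the terms $x_i\theta_i\le1$ in $\ell^v$ and the other terms in $\ell^u$, and apply \eqref{eq:moments} with $L=1$.
\end{proof}

\section{Tent spaces}

Let $\QQ_k(P)$ consist of the $2^k$ dyadic subarcs of $P$ of length $2^{-k}|P|$. The sets $T_Q$, $Q\in\QQ_k(P)$, are disjoint subsets of $T_P$ of equal measure. Hence
\begin{equation}\label{eq:decay}
w_Q\le2^{-k}w_P,\qquad Q\in\QQ_k(P).
\end{equation}
The tent space norms are given by $\|b\|_{T^\kappa_s}=\|bw^{1/\kappa}\|_{\kappa,s}$. Thus $\|b\|_{T^\kappa_s}$ is the $L^\kappa(m)$-norm of $(\sum_Q|b_Q|^s\chi_{T_Q})^{1/s}$ if $\kappa<\infty$.

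The following properties are immediate. Each unit vector has $\|\cdot\|_{\kappa,s}$ equal to one, and $\|c\|_\infty\le\|c\|_{\kappa,s}$. The quantity $\|c\|_{\kappa,s}$ decreases as $s$ increases, and it is a norm if $\kappa,s\ge1$. Finally, $\||c|^u\|_{\kappa/u,s/u}=\|c\|_{\kappa,s}^u$ for $u>0$.

\subsection{Duality and factorization}

The duality and factorization theorems for tent spaces over a weight in $\DD$ are in \cite[Sections 3.1 and 3.2]{PR}. We use their dyadic form, which holds for an arbitrary measure. It is due to Verbitsky~\cite{Ver} and to Cohn and Verbitsky~\cite{CV}; see also \cite[Section~2]{HV}. It applies here because the sets $S(Q)$ are dyadic squares in the coordinates $(\arg z/2\pi,1-|z|)$.

\begin{theoremA}
{\rm(i)} If $1\le\kappa,s\le\infty$, then
$$
\|c\|_{\kappa,s}\asymp\sup\Big\{\sum_Q|c_Qd_Q|:\|d\|_{\kappa',s'}\le1\Big\}.
$$
{\rm(ii)} If $\frac1\kappa=\frac1{\kappa_1}+\frac1{\kappa_2}$ and $\frac1s=\frac1{s_1}+\frac1{s_2}$, all exponents being in $(0,\infty]$, then
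$$
\|c\|_{\kappa,s}\asymp\inf\big\{\|g\|_{\kappa_1,s_1}\|h\|_{\kappa_2,s_2}:c=gh\big\}.
$$
\end{theoremA}

Part (i), applied to $|c|^q$, gives
\begin{equation}\label{eq:multiplier}
\|c\|_{\kappa,q}\asymp\sup\{\|ca\|_q:\|a\|_{t,\infty}\le1\},\qquad q\le t\le\infty,\quad\frac1\kappa=\frac1q-\frac1t.
\end{equation}

\subsection{Four estimates}

We begin with a standard embedding of Sobolev type.

\begin{lemma}\label{Lemma:Sobolev}
If $0<\kappa<u<\infty$, then $\|c\|_u\lesssim\|c\|_{\kappa,\infty}$.
\end{lemma}

\begin{proof}
Let $\|c\|_{\kappa,\infty}=1$ and $N=\sup_Q|c_Q|w_Q^{-1/\kappa}\chi_{T_Q}$. On $T_Q$ we have $|c_Q|\le\min\{1,Nw_Q^{1/\kappa}\}$. Summing two geometric series by means of \eqref{eq:decay}, we get
$$
\sum_Q\frac{|c_Q|^u}{w_Q}\chi_{T_Q}\le\sum_Q\min\{w_Q^{-1},N^uw_Q^{u/\kappa-1}\}\chi_{T_Q}\lesssim N^\kappa.
$$
Integration with respect to $m$ finishes the proof.
\end{proof}

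The second estimate allows us to change the inner exponent by passing to a random sequence. It takes the place of the duality for inner exponents below one in \cite{Lu91,PR}.

\begin{lemma}\label{Lemma:rounding}
Let $0<\kappa\le\infty$ and $0<s,t<\infty$, and let $c\ge0$ be finitely supported. There is a random sequence $\xi\ge0$, taking finitely many values, such that $\E\xi^t=c^t$ and $\|\xi\|_{\kappa,s}\lesssim\|c\|_{\kappa,t}$.
\end{lemma}

\begin{proof}
By Theorem~A we may write $c=gh$, where $g,h\ge0$ have the same support as $c$, $\|g\|_{\kappa,\infty}\lesssim\|c\|_{\kappa,t}$ and $\|h\|_{\infty,t}\le1$. In particular $h\le1$. Put $H_Q=\sum_{P\supset Q}h_P^t$, and let $\tau$ be uniformly distributed on $[0,1)$. Set $\delta_Q=1$ if $(H_Q-h_Q^t,H_Q]$ meets $\tau+\mathbb Z$, and $\delta_Q=0$ otherwise. Then $\E\delta_Q=h_Q^t$. Along a branch of the dyadic tree these intervals are consecutive, and so
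$$
\sum_{Q\subset P}\delta_Q\chi_{T_Q}\le\chi_{T_P}+\sum_{Q\subset P}h_Q^t\chi_{T_Q},\qquad P\in\QQ.
$$
Integrating, we obtain $\|\delta\|_{\infty,s}^s=\|\delta\|_{\infty,1}\le2$. By Theorem~A, $\xi=g\delta$ has the required properties.
\end{proof}

The third estimate will show that the top halves $R(Q)$ suffice in our conditions.

\begin{lemma}\label{Lemma:shift}
Let $1\le p<\infty$. For a sequence $\xi\ge0$ and $k\ge0$, put
$$
\xi^{[k]}_P=\Big(\sum_{Q\in\QQ_k(P)}\xi_Q^2\,(w_Q/w_P)^{2/p}\Big)^{1/2}.
$$
There is $\epsilon=\epsilon(p)>0$ such that $\|\xi^{[k]}\|_{p',2}\lesssim2^{-\epsilon k}\|\xi\|_{p',2}$.
\end{lemma}

\begin{proof}
If $p=1$, then \eqref{eq:decay} gives $(\xi_P^{[k]})^2w_P\le2^{-k}\sum_{Q\in\QQ_k(P)}\xi_Q^2w_Q$, which suffices.

Let $p>1$, fix $1<t<\min\{2,p'\}$ and put $b=\xi w^{-1/p'}$. By \eqref{eq:decay},
$$
\big(\xi_P^{[k]}w_P^{-1/p'}\big)^t\le\sum_{Q\in\QQ_k(P)}b_Q^t\Big(\frac{w_Q}{w_P}\Big)^t\le2^{-k(t-1)}\eta_P,\qquad
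\eta_P=\frac1{w_P}\sum_{Q\in\QQ_k(P)}b_Q^tw_Q.
$$
It remains to see that $\|\eta\|_{T^u_v}\lesssim\|b^t\|_{T^u_v}$ for $u=p'/t$ and $v=2/t$. Given $d\ge0$, put $\widetilde d_Q=d_P$ for $Q\in\QQ_k(P)$, and $\widetilde d_Q=0$ if $|Q|>2^{-k}$. Then
$$
\sum_P\eta_Pd_Pw_P=\sum_Qb_Q^t\widetilde d_Qw_Q,\qquad
\sum_Q\widetilde d_Q^{\,v'}\chi_{T_Q}\le\sum_Pd_P^{v'}\chi_{T_P}.
$$
Since $u'$ and $v'$ are finite, the claim follows from Theorem~A(i).
\end{proof}

The last estimate explains the functional $\mathcal E$.

\begin{lemma}\label{Lemma:log}
If $1<q<2$ and $c\ge0$, then $\E\|c\theta\|_{q,2}\asymp\mathcal E(c)$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lemma:Pareto} gives $\E\|c\theta\|_{q,2}\ge\E\|c\theta\|_\infty\gtrsim\|c\|_q$, so we may assume that $\|c\|_q=1$. Let $Z_Q=c_Q\theta_Q$ if this is at most one, and $Z_Q=0$ otherwise. By \eqref{eq:moments}, $\E\|c\theta-Z\|_1\lesssim1$ and $\sum_Q\E Z_Q^2\lesssim1$. The Efron--Stein inequality, applied to finite sections of $Z$, and monotone convergence give $\E\|Z\|_{q,2}^2\le(\E\|Z\|_{q,2})^2+C$. Consequently
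\begin{equation}\label{eq:truncation}
\big(\E\|c\theta\|_{q,2}\big)^q\asymp1+\E\|Z\|_{q,2}^q.
\end{equation}
Fix a point $x$ at which $0<B=B_c(x)<\infty$, and let $Q$ run over the arcs with $x\in T_Q$. Put $b_Q=c_Qw_Q^{-1/q}$, $Y_Q=Z_Qw_Q^{-1/q}$ and
$$
L=\sum_Qb_Q^q\log^+\frac1{w_QB},
$$
and note that $B=\sum_Qb_Q^q$. Estimate the terms $Y_Q\le B^{1/q}$ in $\ell^2$ and the other terms in $\ell^q$. Then \eqref{eq:moments} gives $\E\|Y\|_2^q\lesssim B+L$.

In the other direction, for $\tau\ge B$ we have $\Prob(Y_Q^q>\tau)=b_Q^q(\tau^{-1}-w_Q)_+$. These probabilities have sum at most one, so by independence $\Prob(\|Y\|_\infty^q>\tau)$ is at least half of their sum. Hence
$$
\E\|Y\|_2^q\ge\frac12\sum_Qb_Q^q\int_B^\infty(\tau^{-1}-w_Q)_+\,d\tau\ge\frac12(L-B).
$$
Thus $B+\E\|Y\|_2^q\asymp B+L$. Integrate with respect to $m$ and use $\int B_c\,dm=1$ and \eqref{eq:truncation}.
\end{proof}

\subsection{Operators between $\HH^p$ and $T^p_2$}

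Let $z_Q$ be $1-|Q|$ times the midpoint of $Q$, so that $z_\T=0$. Write $\tau_Q(z)=(z_Q-z)/(1-\overline{z_Q}z)$ and $\Delta(Q,\rho)=\{z:|\tau_Q(z)|\le\rho\}$.

\begin{lemma}\label{Lemma:operators}
Let $1\le p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $\lambda$ is large enough, then the functions $k_Q(z)=\big(\frac{1-|z_Q|}{1-\overline{z_Q}z}\big)^\lambda$ satisfy $\|\sum_Qb_Qk_Q\|_{\HH^p}\lesssim\|b\|_{T^p_2}$ for all finitely supported $b$.
\item[\rm(ii)] Fix $0<\rho_1<1$ and put $O_Q(f)=\sup_{\Delta(Q,\rho_1)}|f-f(z_Q)|$. Then $\|(O_Q(f))_Q\|_{T^p_2}\lesssim\|f\|_{\HH^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The term $k_\T=1$ is harmless, and the points $z_Q$ are separated. For $A^p_\om$ the estimate is proved in \cite[Section~3.5]{PR} with a smaller right-hand side, since the tents used there are subsets of the squares $S(Q)$. For $H^p$ it goes back to Luecking~\cite{Lu91}; see also \cite{Pau}.

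(ii) Fix $\rho_2\in(\rho_1,1)$. By conformal invariance, $O_Q(f)^2\lesssim\int_{\Delta(Q,\rho_2)}|f'|^2\,dA$. These discs have bounded overlap, and those with $\zeta\in Q$ lie in a region $\Gamma_\alpha(\zeta)=\{z:|\zeta-z|<\alpha(1-|z|)\}$ with $\alpha$ fixed. The case of $H^p$ therefore follows from the area theorem~\cite{FS}, which says that
$$
\int_\T\Big(\int_{\Gamma_\alpha(\zeta)}|f'|^2\,dA\Big)^{p/2}|d\zeta|\lesssim\|f\|_{H^p}^p
$$
for every $\alpha>1$.

For $A^p_\om$, choose $\beta\in(0,\frac12]$ such that $1-|z|\ge2\beta|Q|$ on $\Delta(Q,\rho_2)$, and put $\rho^*=1-\beta(1-\rho)$. If $\rho\zeta\in S(Q)$, then $1-|z|\ge2(1-\rho^*)$ on $\Delta(Q,\rho_2)$, and hence this disc lies in $\rho^*\Gamma_{2\alpha+1}(\zeta)$. The area theorem for $z\mapsto f(\rho^*z)$ now gives
$$
\|(O_Q(f))_Q\|_{T^p_2}^p\lesssim\int_0^1M_p^p(\rho^*,f)\,\om(\rho)\,d\rho,
$$
where $M_p$ is the usual integral mean. The doubling property yields $\int_{\{\rho^*>t\}}\om(\rho)\,d\rho\lesssim\int_t^1\om(\rho)\rho\,d\rho$ for all $t\in[0,1)$. Since $M_p$ is non-decreasing, the last display is bounded by a constant times $\|f\|_{A^p_\om}^p$.
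\end{proof}

\section{Diagonal operators on tent spaces}

Let $X$ be the Banach space of sequences $a$ with $\|a\|_{p,2}<\infty$. In this section $c\ge0$ is finitely supported, $D_c:X\to\ell^q$ is the operator $a\mapsto ca$, and $\pi_r(c;q)$ is its $r$-summing norm. This quantity decreases as $r$ or $q$ increases. We prove the following.

\begin{proposition}\label{Prop:diagonal}
The estimates in Theorems~\ref{Thm:summing} and~\ref{Thm:nuclear} hold with $D_c$ and $c$ in place of $J_\mu$ and $c_\mu$.
\end{proposition}

\subsection{Estimates valid for all $p$}

We first put Pietsch's theorem in a form that involves only moduli. All random sequences below are non-negative and supported on a fixed finite set.

\begin{lemma}\label{Lemma:Pietsch}
If a random sequence $\xi$ satisfies
\begin{equation}\label{eq:domination}
\|ca\|_q^r\le\E\|a\xi\|_2^r\qquad\text{for all sequences }a,
\end{equation}
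then $\pi_r(c;q)^r\lesssim\E\|\xi\|_{p',2}^r$. Conversely, there is $\xi$ that satisfies \eqref{eq:domination} and $\|\xi\|_{p',2}\lesssim\pi_r(c;q)$ surely.
\end{lemma}

\begin{proof}
Let $\varepsilon=(\varepsilon_Q)$ be independent random signs. Khinchine's inequality gives $\|a\xi\|_2^r\asymp\E_\varepsilon|\sum_Q\varepsilon_Q\xi_Qa_Q|^r$. By Theorem~A, the functional $a\mapsto\sum_Q\varepsilon_Q\xi_Qa_Q$ has norm comparable to $\|\xi\|_{p',2}$ on $X$. The first assertion follows by summing \eqref{eq:domination} over a finite family of sequences $a$.

For the converse, apply Pietsch's theorem to the restriction of $D_c$ to the sequences supported where $c$ is. Replace $a$ by $\varepsilon a$ and average over $\varepsilon$. We may then take for $\xi_Q$ a constant multiple of $\pi_r(c;q)|\Lambda(e_Q)|$, where $e_Q$ are the unit vectors.
\end{proof}

\begin{lemma}\label{Lemma:general}
The following upper estimates hold:
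\begin{enumerate}
\item[\rm(U1)] $\pi_1(c;2)\lesssim\|c\|_{p',2}$;
\item[\rm(U2)] $\pi_t(c;t)\le\|c\|_t$ for $t\ge1$;
\item[\rm(U3)] $\pi_t(c;t)\lesssim\|c\|_{p',t}$ for $t\ge2$.
\end{enumerate}
Moreover, $\pi_r(c;q)$ dominates a constant multiple of
\begin{enumerate}
\item[\rm(L1)] $\|c\|_r$, if $r>p'$;
\item[\rm(L2)] $\|c\|_{p',\max\{r,2\}}$, if $r\le p'$;
\item[\rm(L3)] $\|c\|_{p',q}$, if either $r\le p'<\infty$, or $p=1$ and $q\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (U1) take $\xi=c$ in Lemma~\ref{Lemma:Pietsch}. Estimate (U2) holds because the coordinate functionals on $X$ have norm one. For (U3) take $\xi$ from Lemma~\ref{Lemma:rounding} with $\kappa=p'$ and $s=2$, and note that $\E\|a\xi\|_2^t\ge\E\|a\xi\|_t^t=\|ca\|_t^t$.

For the lower estimates, let $\pi_r(c;q)=1$, and let $\xi$ satisfy \eqref{eq:domination} and $\|\xi\|_{p',2}\lesssim1$. Testing \eqref{eq:domination} on the unit vectors gives $c^r\le\E\xi^r$. If $r>p'$, then $\|c\|_r^r\le\E\|\xi\|_r^r\lesssim1$ by Lemma~\ref{Lemma:Sobolev}, which is (L1). If $r\le p'$ and $t=\max\{r,2\}$, then $\|\cdot\|_{p'/r,t/r}$ is a norm. Hence $\|c\|_{p',t}^r\le\E\|\xi\|_{p',t}^r\lesssim1$, which is (L2).

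To prove (L3) for $p'<\infty$, test \eqref{eq:domination} on $a_Q=w_Q^{-1/p'}\chi_{T_Q}(x)$. Then take the $L^{p'/r}(m)$-norm in $x$ and use Minkowski's inequality.

If $p=1$, fix $P$ and let $e$ be the indicator of $\{Q:Q\subset P\}$. Test \eqref{eq:domination} on $a_Q=e_Q\chi_{T_Q}(x)$ and integrate in $x$. By Theorem~A(ii),
$$
\|ce\|_{T^r_q}^r\le\E\|\xi e\|_{T^r_2}^r\lesssim\|e\|_{T^r_\infty}^r=w_P.
$$
Since $q\le r$, H\"older's inequality gives $\sum_{Q\subset P}c_Q^qw_Q\lesssim w_P$.
\end{proof}

In the lower estimates of the next two subsections we keep the normalization $\pi_r(c;q)=1$ and the sequence $\xi$ of this proof.

\subsection{Case $1\le p\le2$}

Put $\frac1t=\frac12-\frac1{p'}$, so that $2\le t\le\infty$. Theorem~A(ii) gives
\begin{equation}\label{eq:Holder}
\|a\xi\|_2\lesssim\|a\|_{t,\infty}\|\xi\|_{p',2}\lesssim\|a\|_{t,\infty}.
\end{equation}

(i) Let $q\le2$ and $\frac1\sigma=\frac1q-\frac12$. By Theorem~A(ii), $c=xy$ with $\|x\|_{p',2}\lesssim\|c\|_{\kappa,q}$ and $\|y\|_\sigma\le1$. Then $\|ca\|_q\le\|xa\|_2$, and (U1) gives the upper estimate. Conversely, \eqref{eq:domination} and \eqref{eq:Holder} imply $\|ca\|_q\lesssim\|a\|_{t,\infty}$. Since $\frac1q-\frac1t=\frac1\kappa$, \eqref{eq:multiplier} gives $\|c\|_{\kappa,q}\lesssim1$.

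(ii) The upper estimate is (U1) if $r\le2$, and (U3) with exponent $\min\{q,r\}$ if $r>2$. The lower estimate is (L2) if $r\le q$, and (L3) if $r>q$.

(iii) This follows from (U2) with exponent $r$, and (L1).

(iv) By Theorem~A(ii), $c=x^\gamma y^{1-\gamma}$ with $\|x\|_{p',2}+\|y\|_r\lesssim\|c\|_{\kappa,q}$. H\"older's inequality gives
$$
\|ca\|_q\le\|xa\|_2^\gamma\|ya\|_r^{1-\gamma}\le\|xa\|_2+\|ya\|_r,
$$
and the upper estimate follows from (U1) and (U2).

For the lower estimate, let $u\ge0$ be finitely supported with $\|u\|_{t,\infty}\le1$, so that $u\le1$. Put $\beta=u^{2r/(r-2)}$. Let $a_Q$ be independent random variables, equal to $\beta_Q^{-1/r}$ with probability $\beta_Q$ and to $0$ otherwise. Then
$$
\E a_Q^2=u_Q^2,\qquad \E a_Q^q=u_Q^{\gamma q},\qquad \E a_Q^r\le1.
$$
For each value of $\xi$, inequalities \eqref{eq:Rosenthal} and \eqref{eq:Holder} and Lemma~\ref{Lemma:Sobolev} give
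$$
\E_a\|a\xi\|_2^r\lesssim\|u\xi\|_2^r+\|\xi\|_r^r\lesssim1.
$$
As $r>q$, Jensen's inequality and \eqref{eq:domination} yield $\|cu^\gamma\|_q^r\le\E_a\|ca\|_q^r\lesssim1$. The sequences $u^\gamma$ exhaust the finitely supported non-negative sequences in the unit ball of $\|\cdot\|_{t/\gamma,\infty}$. Since $\frac1q-\frac\gamma t=\frac1\kappa>0$, \eqref{eq:multiplier} gives $\|c\|_{\kappa,q}\lesssim1$.

\subsection{Case $2<p<\infty$}

Now $1<p'<2$, and Minkowski's inequality gives $\|x\|_2\le\|x\|_{p',2}\le\|x\|_{p'}$ for all $x$. If $1<q<2$, then $\|ca\|_q\lesssim\E\|ac\theta\|_2$ by Lemma~\ref{Lemma:Pareto}. Lemma~\ref{Lemma:Pietsch} therefore shows that
\begin{equation}\label{eq:stable}
\pi_1(c;q)\lesssim\E\|c\theta\|_{p',2},\qquad1<q<2.
\end{equation}

(i) Taking $a=1$ in \eqref{eq:domination} gives $\|c\|_q^r\le\E\|\xi\|_2^r\lesssim1$. The upper estimate is (U2) if $q\le r$. If $r<q<p'$, it follows from \eqref{eq:stable}, because $\E\|c\theta\|_{p'}\lesssim\|c\|_q$ by Lemma~\ref{Lemma:Pareto}.

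(ii) This follows from (U2) with exponent $r$, and (L1).

(iii) If $q\ge2$, use (U1) and (L2). If $p'<q<2$, the lower estimate is (L3). Lemma~\ref{Lemma:Pareto} with $u=p'$ and $v=2$, applied under the integral sign, gives $\E\|c\theta\|_{p',2}^{p'}\lesssim\|c\|_{p',q}^{p'}$. So the upper estimate follows from \eqref{eq:stable}.

It remains to treat $r<q=p'$. In view of Lemma~\ref{Lemma:log}, it is enough to prove
\begin{equation}\label{eq:critical}
\pi_r(c;q)\asymp\E\|c\theta\|_{q,2},
\end{equation}
and one half of this is \eqref{eq:stable}. Let $F$ be a finite set supporting $c$ and $\xi$. Let $A$ run over the atoms of the algebra generated by the sets $T_Q$, $Q\in F$, and let $(\theta'_A)$ be distributed like $\theta$ and independent of $\theta$ and $\xi$. Put
$$
a_Q=w_Q^{-1/q}\Big(\sum_{A\subset T_Q}m(A)^{2/q}(\theta_A')^2\Big)^{1/2},\qquad Q\in F.
$$
For any $x\ge0$ supported in $F$ we have $\|ax\|_2=\|y\theta'\|_2$, where
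$$
y_A=m(A)^{1/q}\Big(\sum_{Q:\,T_Q\supset A}x_Q^2w_Q^{-2/q}\Big)^{1/2},\qquad\|y\|_q=\|x\|_{q,2}.
$$
Hence $\E_a\|ax\|_2^r\asymp\|x\|_{q,2}^r$ by Lemma~\ref{Lemma:Pareto}. Using this twice, together with Lemma~\ref{Lemma:Pareto} and \eqref{eq:domination}, we obtain
$$
\E_\theta\|c\theta\|_{q,2}^r\asymp\E_a\E_\theta\|ac\theta\|_2^r\asymp\E_a\|ca\|_q^r\le\E_\xi\E_a\|a\xi\|_2^r\asymp\E_\xi\|\xi\|_{q,2}^r\lesssim1.
$$
Since $r\ge1$, this proves \eqref{eq:critical}.

\subsection{The nuclear norm}

We claim that
\begin{equation}\label{eq:nuclear}
\nu(D_c)\asymp\inf\Big\{\sum_i\|x^i\|_{p',2}\|y^i\|_q:\ x^i,y^i\ge0,\ c\le\sum_ix^iy^i\Big\}.
\end{equation}
For finitely supported $x$ and $y$, the operator $D_{xy}$ is the average over the signs $\varepsilon$ of the rank one operators $(\varepsilon x)\otimes(\varepsilon y)$. This gives $\lesssim$. The reverse estimate follows by reading off the diagonal in a nuclear representation of $D_c$ and using Theorem~A(i).

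Put $\frac1{\kappa_0}=\frac1{p'}+\frac1q$ and $\frac1{s_0}=\frac12+\frac1q$. By Theorem~A(ii) and \eqref{eq:nuclear},
\begin{equation}\label{eq:product}
\|xy\|_{\kappa_0,s_0}\lesssim\|x\|_{p',2}\|y\|_q,\qquad\nu(D_c)\lesssim\|c\|_{\kappa_0,s_0}.
\end{equation}

If $q<p$, then $\kappa_0<1$. Lemma~\ref{Lemma:Sobolev}, \eqref{eq:nuclear} and \eqref{eq:product} give $\|c\|_1\lesssim\nu(D_c)$, while $\nu(D_c)\le\|c\|_1$ is trivial.

If $q\ge p$, then $\kappa=\kappa_0\ge1$ and $s=\max\{1,s_0\}$. So $\|\cdot\|_{\kappa,s}$ is a norm dominated by $\|\cdot\|_{\kappa_0,s_0}$, and $\|c\|_{\kappa,s}\lesssim\nu(D_c)$ follows in the same way. The converse is contained in \eqref{eq:product} if $s_0\ge1$. If $s_0<1$, Lemma~\ref{Lemma:rounding} writes $c$ as a convex combination of sequences $\xi$ with $\|\xi\|_{\kappa,s_0}\lesssim\|c\|_{\kappa,1}$, and we apply \eqref{eq:product} to each of them. Proposition~\ref{Prop:diagonal} is proved.

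\section{Embeddings of $\HH^p$ into $L^q(\mu)$}

The next result transfers the estimates of the previous section to $J_\mu$. The averaging over signs in its proof is a classical device; see \cite{Tong}.

\begin{proposition}\label{Prop:transfer}
Let $\mu$ be finite and compactly supported in $\D$, and let $\mathcal N$ be either $\pi_r$ or $\nu$. Then $\mathcal N(J_\mu)\asymp\mathcal N(D_{c_\mu})$, with constants independent of $\mu$.
\end{proposition}

\begin{proof}
Write $c=c_\mu$, and let $F$ be its support, which is finite. Define $S:X\to\HH^p$ and $W:L^q(\mu)\to\ell^q$ by
$$
Sa=\sum_{Q\in F}a_Qw_Q^{-1/p}k_Q,\qquad(Wg)_Q=\mu(R(Q))^{\frac1q-1}\int_{R(Q)}\frac g{k_Q}\,d\mu,\quad Q\in F,
$$
with $(Wg)_Q=0$ off $F$. The operator $S$ is bounded by Lemma~\ref{Lemma:operators}(i). The operator $W$ is bounded because the sets $R(Q)$ are disjoint and $|k_Q|\gtrsim1$ on $R(Q)$. The matrix of $WJ_\mu S$ has diagonal $c$. If $M_\varepsilon$ is multiplication by a sequence of signs, then $D_c$ is the average of the operators $M_\varepsilon WJ_\mu SM_\varepsilon$. Hence $\mathcal N(D_c)\lesssim\mathcal N(J_\mu)$.

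For the converse, let $E^k_P$ be the union of the sets $R(Q)$ with $Q\in\QQ_k(P)$, and put
$$
c^{(k)}_P=\frac{\mu(E_P^k)^{1/q}}{w_P^{1/p}}=\Big(\sum_{Q\in\QQ_k(P)}c_Q^q\,(w_Q/w_P)^{q/p}\Big)^{1/q}.
$$
We first show that
\begin{equation}\label{eq:sum}
\mathcal N(J_\mu)\lesssim\sum_{k\ge0}\mathcal N(D_{c^{(k)}}).
\end{equation}
Choose $\rho_0<\rho_1<1$ such that each $\Delta(P,\rho_0)$ contains $R(P)$ and the two points $z_Q$, $Q\in\QQ_1(P)$. For $z\in R(Q)$, let $Q=P_0\subset P_1\subset\dots\subset P_n=\T$ be the dyadic ancestors of $Q$. Put $\psi_0(z)=z$ and $\psi_k(z)=z_{P_{k-1}}$ for $1\le k\le n$. If $f_{P,j}$ denotes the $j$th Taylor coefficient of $f\circ\tau_P$, then
$$
f(z)-f(0)=\sum_{k=0}^n\big(f(\psi_k(z))-f(z_{P_k})\big)=\sum_{k=0}^n\sum_{j\ge1}f_{P_k,j}\,\tau_{P_k}(\psi_k(z))^j.
$$
Define
$$
U_jf=\big(\rho_1^jw_P^{1/p}f_{P,j}\big)_P,\qquad
V_{k,j}a=\sum_{P:\,\mu(E^k_P)>0}\frac{a_P}{\mu(E^k_P)^{1/q}}\Big(\frac{\tau_P\circ\psi_k}{\rho_0}\Big)^j\chi_{E^k_P}.
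$$
Cauchy's estimate gives $\rho_1^j|f_{P,j}|\le O_P(f)$, so the operators $U_j:\HH^p\to X$ are uniformly bounded by Lemma~\ref{Lemma:operators}(ii). For fixed $k$ the sets $E_P^k$ are disjoint, so each $V_{k,j}:\ell^q\to L^q(\mu)$ is a contraction. The expansion above reads
$$
J_\mu f=f(0)+\sum_{k\ge0}\sum_{j\ge1}(\rho_0/\rho_1)^j\,V_{k,j}D_{c^{(k)}}U_jf.
$$
The rank one term has norm at most a constant times $\mu(\D)^{1/q}\lesssim\sum_kc_\T^{(k)}\le\sum_k\mathcal N(D_{c^{(k)}})$. This proves \eqref{eq:sum}.

It now suffices to show that $\mathcal N(D_{c^{(k)}})\lesssim2^{-\epsilon k}\mathcal N(D_c)$. Let first $\mathcal N=\pi_r$, and take $\xi$ from the second part of Lemma~\ref{Lemma:Pietsch}. Given $a$, put $\widetilde a_Q=a_P(w_Q/w_P)^{1/p}$ for $Q\in\QQ_k(P)$, and $\widetilde a_Q=0$ if $|Q|>2^{-k}$. Then
$$
\|c^{(k)}a\|_q^r=\|c\widetilde a\|_q^r\le\E\|\widetilde a\xi\|_2^r=\E\|a\xi^{[k]}\|_2^r,
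$$
and the claim follows from Lemmas~\ref{Lemma:Pietsch} and~\ref{Lemma:shift}.

Let next $\mathcal N=\nu$, and let $c\le\sum_ix^iy^i$ as in \eqref{eq:nuclear}. Minkowski's inequality gives
$$
c^{(k)}\le\sum_i(x^i)^{[k]}\,\widetilde y^{\,i},\qquad\widetilde y^{\,i}_P=\Big(\sum_{Q\in\QQ_k(P)}(y_Q^i)^q\Big)^{1/q}.
$$
Since $\|\widetilde y^{\,i}\|_q\le\|y^i\|_q$, the claim follows from \eqref{eq:nuclear} and Lemma~\ref{Lemma:shift}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:summing} and~\ref{Thm:nuclear}]
Let $\mu_n$ be the restriction of $\mu$ to $\{|z|<1-2^{-n}\}$. Then $c_{\mu_n}$ is the restriction of $c_\mu$ to the arcs with $|Q|>2^{-n}$. By Propositions~\ref{Prop:diagonal} and~\ref{Prop:transfer}, both theorems hold for $\mu_n$, uniformly in $n$.

By monotone convergence, $\pi_r(J_{\mu_n})$, $\|c_{\mu_n}\|_{\kappa,s}$ and $\E\|c_{\mu_n}\theta\|_{q,2}$ increase to the same quantities for $\mu$. Together with Lemma~\ref{Lemma:log}, this proves Theorem~\ref{Thm:summing}.

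For Theorem~\ref{Thm:nuclear}, regard $J_{\mu_n}$ as $J_\mu$ followed by multiplication by a characteristic function. Then $\nu(J_{\mu_n})\le\nu(J_\mu)$, which gives the lower estimate. Conversely, let $\|c_\mu\|_{\kappa,s}<\infty$. For $n>l$, the compactly supported case applied to $\mu_n-\mu_l$ gives
$$
\nu(J_{\mu_n}-J_{\mu_l})\lesssim\|c_{\mu_n}-c_{\mu_l}\|_{\kappa,s}.
$$
Since $\kappa$ and $s$ are finite, this tends to zero as $l\to\infty$ by dominated convergence. Hence $J_{\mu_n}$ converges in the nuclear norm, necessarily to $J_\mu$, and the upper estimate follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:composition}]
The monomials $z^n$ tend weakly to zero in $H^p$, also when $p=1$. If $C_\varphi:H^p\to H^q$ is summing or nuclear, then $\|\varphi^n\|_{H^q}\to0$, and so $|\varphi|<1$ a.e.\ on $\T$. Assume this from now on. Then $\|C_\varphi f\|_{H^q}=\|f\|_{L^q(\mu_\varphi)}$ for $f\in H^p$, the two sides being finite together by Smirnov's theorem. Thus $\pi_r(C_\varphi)=\pi_r(J_{\mu_\varphi})$, and (a) follows from Theorem~\ref{Thm:summing}.

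In (b), the displayed condition says that $J_{\mu_\varphi}:H^p\to L^p(\mu_\varphi)$ is nuclear, by Theorem~\ref{Thm:nuclear}. This operator is $C_\varphi$ followed by the conditional expectation $L^p(\T)\to L^p(\mu_\varphi)$, so the condition is necessary. If $p>1$, then $C_\varphi$ is $J_{\mu_\varphi}$ followed by the isometry $g\mapsto g\circ\varphi$ and the Riesz projection, so the condition is sufficient. If $p=1$, the condition means that
$$
\sum_{n\ge0}\|\varphi^n\|_{H^1}=\int_\D\frac{d\mu_\varphi(z)}{1-|z|}<\infty,
$$
and then $C_\varphi f=\sum_n\widehat f(n)\varphi^n$ is a nuclear representation.
\end{proof}

\end{document}
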